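\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\Div}{\operatorname{div}}
\begin{document}
\title{Non-Attainability of Time-Periodic Flow of a Viscous Liquid Past a Slowly Moving Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cylinder of cross-section $\mathscr B$ starts from rest in a Navier-Stokes liquid and, after a transient, translates with a time-periodic velocity. We show that smallness of this velocity and of its derivatives does not force the plane flow to become periodic. For every $\mathscr B$, the disc included, there are arbitrarily slow periodic motions, of long period and non-zero average, for which the flow, observed once per period, follows any prescribed finite-dimensional map, within any given error and for all time. In particular the flow can be chaotic: every sequence drawn from a given finite set of flow patterns is produced by one and the same motion, merely by choosing the instant at which it starts.
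\end{abstract}

\section{Introduction}
Suppose that a rigid cylinder, of cross-section $\mathscr B$, lies in a motionless Navier-Stokes liquid and is made to translate at right angles to its axis. Suppose also that, one unit of time later, its velocity has become a function $\xi=\xi(t)$ of period $\mathcal T$. One speaks of {\em attainability} if the liquid, too, becomes $\mathcal T$-periodic in the long run, and one expects this to happen whenever the motion is slow.

In three dimensions the expectation is correct. For constant $\xi$ it is the subject of Finn's starting problem \cite{Fi}, settled by Galdi, Heywood and Shibata \cite{GHS}; see also \cite{HM,Pa}. For small periodic $\xi$ of zero average it was proved by Galdi and Hishida \cite{GH}, and stability results for non-zero average are described in \cite{As}. The linear estimates behind these periodic results \cite{Hi} depend on the motion only through bounds for the velocity and its H\"older seminorm; the length of the period plays no role in them.

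Much less is available in the plane. Finn and Smith \cite{FS} constructed the steady flow past a slowly translating cylinder, and Maekawa \cite{Ma} proved that it is stable. Galdi \cite{Ga} constructed time-periodic flows for small data when the average of $\xi$ is {\em not} zero. It is then natural to ask whether a slow periodic motion with non-zero average always leads to a periodic flow.

The purpose of this paper is to show that it does not, whatever the shape of $\mathscr B$, and that the long-time behavior can in fact be prescribed almost at will.

Let us formulate the problem. Throughout, $\mathscr B\subset\R^2$ is the closure of a bounded smooth domain with connected exterior $\Omega$. The velocity of the body is
\begin{equation}\label{eta}
\eta(t)=h(t-\sigma)\,\xi(t),
\end{equation}
where $\sigma$ is the starting instant and, as in \cite{GH},
\begin{equation}\label{h}
h\in C^1(\R;[0,1]),\quad h(t)=0\ \ (t\le0),\quad h(t)=1\ \ (t\ge1),\quad |h'|\le H .
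\end{equation}
In a frame attached to the body, the velocity $u$ and pressure $p$ of the liquid obey
\begin{equation}\label{NS}
\begin{array}{l}\smallskip
\left.\begin{array}{l}
\partial_tu+u\cdot\nabla u=\Delta u+\eta(t)\cdot\nabla u-\nabla p,\\ \Div u=0
\end{array}\right\}\ \ \mbox{in }\Omega\times(\sigma,\infty),\\
u|_{\partial\Omega}=\eta(t),\qquad u\to0\ \mbox{ as }|x|\to\infty,\qquad u(\cdot,\sigma)=0 .
\end{array}
\end{equation}
It is classical that \eqref{NS} has a unique global solution of finite energy, which depends continuously on $\eta$. We extend it by $\eta$ inside $\mathscr B$. There is no body force.

The reason why the plane is different is one of scaling. In three dimensions a concentrated force is scale-invariant, so that a small drag is small on every scale. In the plane, a force $F$ acting at distances of order $L$ has the dimensionless strength $|F|L$. By Lamb's law \cite{La}, a cylinder moving with speed of order $L^{-1}\log L$ exerts a force of order $L^{-1}$. If it wanders over a region of size $L$, it thus stirs the liquid with a strength of order one, though its own Reynolds number tends to zero as $L\to\infty$.

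To turn this into a theorem we have to deal with {\em three} issues. (i) A force that is prescribed in advance must act on the liquid as a given nonlinear feedback would. (ii) This force must be produced by the translation of the given body. (iii) The errors made in (i) and (ii) release some momentum in every period, and the resulting wake, which is scale-critical and whose energy need not stay bounded, must be kept small for all time.

For (i) we use strong forces of short duration, as in the control theory of Coron \cite{Co} and of Agrachev and Sarychev \cite{AS}. One of our limits is an inviscid form of the anisotropic kinetic alpha effect \cite{FSS}, and polynomial maps are generated from shears by the familiar commutator device. The main point is that two linearized Euler operators with disjoint supports communicate only through the pressure, so that their commutator is a smoothing operator. For (ii) we use logarithmic correctors of the kind known from homogenization \cite{Al}. In the small-obstacle limits of \cite{ILN,LT} the body leaves no trace; here its rescaled speed grows just enough for it to leave an arbitrary force. For (iii) we use that, in the metric $|y_2|+|y_1|^{1/2}$ suggested by the Oseen wake, the plane has dimension three. The estimate then closes as it does for three-dimensional flows decaying like $|x|^{-1}$.

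As for earlier results on chaotic velocity fields, a horseshoe for the Navier-Stokes equations on tori with a body force was recently obtained in \cite{Ch}. Universality theorems for the Euler equations on suitably chosen manifolds of high dimension are due to Tao \cite{Ta} and Torres de Lizaur \cite{To}. In our result the domain is given, and the only agent is a slow rigid translation of its boundary.

The paper is organized as follows. Section 2 contains the statements. In Section 3 we prove three propositions, corresponding to (i)--(iii), and in Section 4 we combine them.

\medskip\noindent
{\bf Notation.} Function spaces are over $\R^2$ unless otherwise indicated, and the subscript $\sigma$ on a space means that its elements are solenoidal. By $\|\cdot\|_q$ and $\|\cdot\|_*$ we denote the norms of $L^q$ and $L^2+L^4$, by $\langle\cdot,\cdot\rangle$ the $L^2$ pairing, and by $P$ the Helmholtz projection. We write $y^\perp=(-y_2,y_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $e_1=(1,0)$, and $B_r(y)$ for the disc of center $y$ and radius $r$. We put $\X^s=W^{s,4}_\sigma$ and $\X=\bigcap_s\X^s$. A subset of $\X$ is bounded if it is so in every $\X^s$.

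\section{Statement of Main Results}
For $L>1$ we set
\[
u_L(x,t)=L\,u(Lx,L^2t).
\]
This scaling preserves both the equations and the kinetic energy. When $\mathcal T=L^2$, the field $u_L(k)$ represents the flow at time $k\mathcal T$.

\begin{theorem}\label{main}
Let $\mathscr B$ be any body as above. Let $E\subset C^\infty_{0,\sigma}(\R^2)$ be a finite-dimensional space, with $L^2$-orthogonal projection $\Pi$. Let $G:E\to E$ be bounded and uniformly continuous, let $\gamma:[0,1]\to E$ be continuous, and let $\varepsilon,H>0$. Then, for every sufficiently large $L$, there are a smooth function $\xi$ of period $\mathcal T=L^2$ and an affine function $s\mapsto\sigma_s$ from $[0,1]$ into $(0,\mathcal T)$ with the following properties.
\begin{enumerate}
\item Slowness: with constants $C_j$ independent of $L$,
\begin{equation}\label{slow}
\sup_t|\xi^{(j)}(t)|\le C_j\,\frac{(\log L)^{j+1}}{L^{2j+1}}\quad(j\ge0),\qquad
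\frac1{\mathcal T}\int_0^{\mathcal T}\xi\,dt=\frac{e_1}{L}.
\end{equation}
\item Prescribed dynamics: for every $s\in[0,1]$ and every $h$ satisfying \eqref{h}, the solution of \eqref{eta}, \eqref{NS} with $\sigma=\sigma_s$ fulfills
\begin{equation}\label{dyn}
\begin{split}
&\|u_L(1)-G(\gamma(s))\|_*\le\varepsilon,\\
&\|u_L(k+1)-G(\Pi u_L(k))\|_*\le\varepsilon\qquad\mbox{for all integers }k\ge1 .
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

Two choices of $G$ give the following consequences.

\begin{corollary}[Non-attainability]\label{cor1}
For every $\mathscr B$ and all $\delta,H>0$ there is a smooth periodic $\xi$ with $\|\xi\|_{C^3(\R)}\le\delta$ such that, for $\sigma=0$ and every $h$ satisfying \eqref{h}, the difference $u(t+\mathcal T)-u(t)$ does not tend to zero as $t\to\infty$, even in the sense of distributions. Hence no $\mathcal T$-periodic flow is attained.
\end{corollary}

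\begin{corollary}[Chaos]\label{cor2}
Let $\mathscr B$, $h$, $\varepsilon>0$ and $\mathsf v_1,\dots,\mathsf v_N\in C^\infty_{0,\sigma}(\R^2)$ be given. For every sufficiently large $L$ there is $\xi$ of period $\mathcal T=L^2$, satisfying \eqref{slow}, with this property. To every sequence $(i_k)_{k\ge1}$ in $\{1,\dots,N\}$ there corresponds a starting instant $\sigma\in(0,\mathcal T)$ such that
\[
\|u_L(k)-\mathsf v_{i_k}\|_*\le\varepsilon\qquad\mbox{for all }k\ge1 .
\]
\end{corollary}

\begin{remark}
Neither $G$ nor the $\mathsf v_i$ have to be small, so that the non-periodic part of the flow may carry any prescribed amount of kinetic energy. If the $\mathsf v_i$ are distinct and $\varepsilon$ is small, one periodic motion produces from rest $N^k$ distinguishable histories of length $k$. When $(i_k)$ is not eventually periodic, the flow approaches no flow whose period is a multiple of $\mathcal T$.
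\end{remark}

\begin{remark}
The Reynolds number based on the size of the body is $O(L^{-1}\log L)$, whereas the one based on the size of its excursions is not small. The theorem thus shows that no threshold for attainability can be uniform in the period. It does not conflict with results in which the period is fixed first.
\end{remark}

\begin{remark}
The motions we construct are neither rectilinear nor harmonic, and \eqref{dyn} describes pseudo-orbits of $G$, not a conjugacy with $G$. Our proof does not cover zero average, because the drift is essential in Proposition \ref{wake}. Without it, even a tiny mean force is expected to create a jet that decays only like $|x|^{-1/3}$; see \cite{GW}.
\end{remark}

\section{Preparatory Results}
We work with the rescaled variables, in the frame that moves with the mean velocity $e_1$. Set
\[
A=\Delta+\partial_1,\qquad S(t)=e^{tA},\qquad B(v,w)=P(v\cdot\nabla w),
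\]
and consider in the whole plane
\begin{equation}\label{forced}
\partial_tu-Au+B(u,u)=f,
\end{equation}
where $f$ is smooth, solenoidal and compactly supported in space. Solutions with $f=0$ will be called {\em free}. The operator $S(t)P$ is the convolution with $K_t(\cdot+te_1)$, where
\begin{equation}\label{kernel}
|\nabla^jK_t(y)|\le C_j(\sqrt t+|y|)^{-2-j},\qquad
\|S(t)B(v,w)\|_4\le Ct^{-3/4}\|v\|_4\|w\|_4 .
\end{equation}
We shall freely use the following standard consequences of \eqref{kernel}. Equation \eqref{forced} is locally well posed in $L^4_\sigma$. On a bounded time interval, small changes of the data change the solution in $L^4$ in a Lipschitz way, with a constant depending only on $\sup\|u\|_4$. A family of solutions bounded in $L^4$ is bounded in $\X$ away from the initial time, and also up to it if the data are bounded in $\X$. Finally, a free solution with small datum $w$ satisfies $\|u(t)\|_4\le2\|w\|_4$ for $t\le2$.

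Next, let $u(0)=w\in\X$, let $v\in C^1([0,\tau];\X)$ satisfy $v(0)=w$, and put $e=\partial_tv-Av+B(v,v)-f$. Then
\begin{equation}\label{approx}
\sup_{[0,\tau]}\|u-v\|_{H^1}\le C\exp\Big(C\int_0^\tau\|v\|_{W^{2,\infty}}\,dt\Big)\int_0^\tau\|e\|_{H^1}\,dt .
\end{equation}
Indeed, $r=u-v$ solves $\partial_tr-Ar+B(u,r)=-B(r,v)-e$, its curl solves
\[
(\partial_t-A+u\cdot\nabla)\operatorname{curl}r=-r\cdot\nabla\operatorname{curl}v-\operatorname{curl}e,
\]
and one takes the $L^2$ estimates of these two equations. With $v=S(t)w$, \eqref{approx} shows that solutions with data in $\X$ are global. As another application, let $c(\cdot)$ be a smooth curve of solenoidal test fields and $f=\partial_t[c(t/\tau)]$. If $u(t')=w$, the choice $v=S(t-t')w+c(t/\tau)-c(t'/\tau)$ gives
\begin{equation}\label{kick}
\|u(t)-w-c(t/\tau)+c(t'/\tau)\|_4\le C\tau\qquad(0\le t'\le t\le\tau\le1),
\end{equation}
uniformly for $w$ in bounded subsets of $\X$.

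\subsection*{Feedback by a prescribed force}
Fix an open disc $D$ centered at the origin, of radius at least one, and put
\[
\mathcal D=\Big\{\nabla^\perp\psi;\ \psi\in C_0^\infty(D),\ \int\psi=0\Big\}.
\]
This is the linear span of the fields $\partial_j\zeta$ with $\zeta\in C^\infty_{0,\sigma}(D)$. By the support of such a field we shall mean that of the stream functions involved.

A {\em control of duration} $\tau$ is a solenoidal $f\in C_0^\infty(D\times(0,\tau))$. Let $\mathcal F:\X\to\X$ map bounded sets to bounded sets. We call $\mathcal F$ {\em realizable} if, for every bounded $\mathcal B\subset\X$ and every $\epsilon>0$, there is one control, of duration $\tau\le\epsilon$, such that for all $w\in\mathcal B$ the solution of \eqref{forced} with $u(0)=w$ satisfies
\begin{equation}\label{real}
\|u(\tau)-\mathcal Fw\|_4\le\epsilon,\qquad \|u\|_{L^4((\R^2\setminus D)\times(0,\tau))}\le\epsilon .
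\end{equation}
Realizability passes to limits that are uniform in $L^4$ on bounded sets. It is also preserved by composition. To realize $\mathcal F_2\mathcal F_1$ on $\mathcal B$, choose first a control for $\mathcal F_2$ on $\mathcal F_1(\mathcal B)$. This fixes a Lipschitz constant, and one then chooses a sufficiently accurate control for $\mathcal F_1$.

\begin{proposition}\label{feedback}
Let $a\in\mathcal D$ and $b_1,\dots,b_n\in C^\infty_{0,\sigma}(D)$ satisfy $\langle a,b_i\rangle=0$, and let $g:\R^n\to\R$ be continuous. Then the map
\[
w\mapsto w+g(\langle w,b_1\rangle,\dots,\langle w,b_n\rangle)\,a
\]
is realizable.
\end{proposition}

\begin{proof}
{\em Step 1. Linearized Euler flows.} For $\zeta\in C^\infty_{0,\sigma}(D)$ let
\[
\LL_\zeta w=B(\zeta,w)+B(w,\zeta)=P\Div(\zeta\otimes w+w\otimes\zeta).
\]
By the usual energy estimates $\LL_\zeta$ generates a group on every $H^s_\sigma$. The formula $e^{t\LL_\zeta}w=w+\int_0^te^{t'\LL_\zeta}\LL_\zeta w\,dt'$ extends this group to $\X$.

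Call $\zeta$ {\em radial} if its stream function is radial about some point; then $B(\zeta,\zeta)=0$. We claim that $e^{\LL_\zeta}$ is realizable for radial $\zeta$. Take $\vartheta\in C_0^\infty(0,1)$ with integral one, and set
\[
U=-\tau^{-1}\vartheta(t/\tau)\zeta,\qquad f=\partial_tU-AU .
\]
Let $\partial_tw^0=-\LL_Uw^0$, $w^0(0)=w$, so that $w^0(\tau)=e^{\LL_\zeta}w$. The field $v=U+w^0+S(t)w-w$ has the residual
\[
e=-A(w^0-w)+\LL_U(S(t)w-w)+B(v-U,v-U).
\]
As $\tau\to0$, both $\|e\|_{H^1}$ and $\int_0^\tau\|v\|_{W^{2,\infty}}dt$ stay bounded. Hence $\|u-v\|_{H^1}\le C\tau$ by \eqref{approx}. Since $U=0$ outside $D$, both conditions \eqref{real} follow.

\smallskip
{\em Step 2. A Lie algebra.} Fix a large integer $m$, exceeding the total number of derivatives lost in the finitely many expansions of Step 3. An operator is {\em smoothing} if it is bounded from $\X^m$ into every $\X^s$. Let $\mathfrak k$ be the set of smoothing operators $K$ such that $e^{tK}$ is realizable for all real $t$.

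Suppose that $K$ is smoothing and that there are realizable linear maps of the form $I\pm\tau K+o(\tau)$, in the operator norm of $\X^m$, as $\tau\downarrow0$. Their powers converge to $e^{\pm tK}$, so that $K\in\mathfrak k$. Applying this to products and to group commutators of exponentials, we see that $\mathfrak k$ is a Lie algebra. It also contains every smoothing operator that is a limit of its elements in the operator norm of $\X^m$.

\smallskip
{\em Step 3. Commutators with disjoint supports.} Let $O\subset D$ be the closure of a smooth open set. We say that $Y$ is {\em $O$-local} if $Yw=P\widetilde Yw$, where $\widetilde Yw$ is supported in $O$ and
\[
\|\widetilde Yw\|_{H^s}\le C_s\|w\|_{H^{s+d}(O)}\qquad(s\ge0)
\]
for a fixed loss $d$. Convergence of $O$-local operators means that the constants $C_s$ of the differences tend to zero. Products of $O$-local operators are $O$-local. If $Y$ is $O$-local, $Y'$ is $O'$-local and $O\cap O'=\emptyset$, then
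\begin{equation}\label{smooth}
\|YY'w\|_{H^s}\le C_s\|w\|_{H^d(O')}\qquad\mbox{for all }s,
\end{equation}
because the kernel of $P$ is smooth off the diagonal. For the same reason $YY'$ depends continuously on $Y$ and $Y'$ in these norms.

Let $\zeta_1,\zeta_2$ be radial and supported in $O$, and let $\zeta_3,\zeta_4$ be radial and supported in $O'$. Write $\LL_i=\LL_{\zeta_i}$ and
\[
U_\tau=e^{\sqrt\tau\LL_1}e^{\sqrt\tau\LL_2}e^{-\sqrt\tau\LL_1}e^{-\sqrt\tau\LL_2},
\]
and define $U'_\tau$ likewise with $\LL_3,\LL_4$. In Taylor's formula
\[
e^{t\LL_i}=I+t\LL_i+\tfrac12t^2\LL_i^2+\tfrac12\int_0^t(t-t')^2\LL_ie^{t'\LL_i}\LL_i^2\,dt'
\]
all terms but the first are local. Hence $\tau^{-1}(U_\tau-I)\to Y:=[\LL_1,\LL_2]$ and $\tau^{-1}(U'_\tau-I)\to Y':=[\LL_3,\LL_4]$ as local operators. By \eqref{smooth},
\[
U_\tau U'_\tau U_\tau^{-1}{U'_\tau}^{-1}=I+[U_\tau-I,U'_\tau-I]\,U_\tau^{-1}{U'_\tau}^{-1}=I+\tau^2[Y,Y']+o(\tau^2)
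\]
in the operator norm of $\X^m$. Exchanging $U_\tau$ and $U_\tau'$ reverses the sign. Therefore
\begin{equation}\label{four}
\big[[\LL_1,\LL_2],[\LL_3,\LL_4]\big]\in\mathfrak k .
\end{equation}
This expression is multilinear and continuous in the $\zeta_i$. By mollification and Riemann sums, any test function is a $C^\infty$ limit of sums of radial ones with nearby supports. Thus \eqref{four} holds for all $\zeta_i$ supported in the interiors of $O$ and $O'$, respectively.

Now take a unit vector $k$, a real test function $\phi$ supported in the interior of $O$, and
\[
\zeta=\zeta_1+i\zeta_2=(i\nu)^{-1}\nabla^\perp(\phi\, e^{i\nu k\cdot y})=e^{i\nu k\cdot y}\big(\phi\,k^\perp+O(\nu^{-1})\big),\qquad \nu\to\infty .
\]
The symbol of $P$ satisfies $|P(\nu k+k')-P(k)|\le C|k'|/\nu$, and $P(k)k^\perp=k^\perp$. Consequently
\[
\LL_\zeta w=e^{i\nu k\cdot y}\big(i\nu\,\phi\,(k\cdot w)\,k^\perp+R_\nu w\big),\qquad \|R_\nu w\|_{H^s}\le C_s\|w\|_{H^{s+1}(O)} .
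\]
Applying $\LL_{\bar\zeta}$ in its divergence form, and using $[\LL_{\bar\zeta},\LL_\zeta]=2i[\LL_1,\LL_2]$, we find
\begin{equation}\label{aka}
(2\nu)^{-1}[\LL_1,\LL_2]w\ \to\ P\Div\big(\phi^2(k\cdot w)\,k^\perp\otimes k^\perp\big)
\end{equation}
in the sense of $O$-local operators.

For a smooth tensor field $C_{ijl}$, symmetric in $i,j$, put $\LL^Cw=P\Div(Cw)$, where $(Cw)_{ij}=C_{ijl}w_l$ and repeated indices are summed. Tensors of the form $\delta_{ij}c_l(y)$ give $\LL^C=0$. The constant tensors $\delta_{ij}c_l$ and $k^\perp_ik^\perp_jk_l$ span all tensors symmetric in $i,j$. Indeed, their span contains $k_ik_jk^\perp_l$ and also $k_ik_jk_l=\delta_{ij}k_l-k^\perp_ik_j^\perp k_l$. By \eqref{four}, \eqref{aka} and polarization in $\phi$, we conclude that
\begin{equation}\label{CC}
[\LL^C,\LL^{C'}]\in\mathfrak k\qquad\mbox{whenever $C,C'$ have disjoint compact supports in $D$.}
\end{equation}

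\smallskip
{\em Step 4. Operators of rank one.} Let $\Gamma=-\frac1{2\pi}\log|y|$. The tensor $\Gamma_{lpq}=\partial_l\partial_p\partial_q\Gamma$ is symmetric, trace-free and non-zero for $y\ne0$. In \eqref{CC} we have $\LL^C\LL^{C'}w=P\Div F$ and $\LL^{C'}\LL^Cw=P\Div F'$, where
\begin{align*}
F_{ij}(y)&=\int C_{ijl}(y)C'_{pqr}(y')\,\Gamma_{lpq}(y-y')\,w_r(y')\,dy',\\
F'_{pq}(y')&=\int C_{ijl}(y)C'_{pqr}(y')\,\Gamma_{rij}(y'-y)\,w_l(y)\,dy .
\end{align*}
Let $\zeta\in C^\infty_{0,\sigma}(D)$ and the scalar $\psi\in C_0^\infty(D)$ have disjoint supports. Taking sums and $C^\infty$ limits, we may replace the product $C_{ijl}(y)C'_{pqr}(y')$ by
\[
\big(\zeta_i(y)\delta_{jr}+\zeta_j(y)\delta_{ir}\big)\,\psi(y')\,\frac{\Gamma_{lpq}(y-y')}{|\nabla^3\Gamma(y-y')|^2}.
\]
Then $F'=0$, since $\nabla^3\Gamma$ is trace-free, while $F=\zeta\otimes\bar w+\bar w\otimes\zeta$ with $\bar w=\int\psi w$. Hence $\mathfrak k$ contains
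\[
N(\zeta,\psi):\ w\mapsto\partial_l\zeta\int\psi w_l .
\]
Take $\zeta',\psi'$ supported in a disc of $D$ that meets neither of the previous supports. Then
\[
[N(\zeta,\psi'),N(\zeta',\psi)]\,w=M_{jl}\,\partial_j\zeta\int\psi w_l,\qquad M_{jl}=\int\psi'\partial_l\zeta'_j .
\]
Every trace-free $M$ occurs here: let $\zeta'=\nabla^\perp\phi$ with $\int\phi=1$, and let $\psi'$ be a quadratic polynomial on the support of $\phi$. The case $M=I$ is $N(\zeta,\psi)$ itself.

Write $a\,b^*$ for the operator $w\mapsto\langle w,b\rangle a$. We have shown that $a\,b^*\in\mathfrak k$ if $a\in\mathcal D$ and $b\in C_0^\infty(D)^2$ have disjoint supports. If only $\langle a,b\rangle=0$, choose $a'\in\mathcal D$ and $b'$ supported away from both, with $\langle a',b'\rangle=1$. Then $a\,b^*=[a\,b'^*,a'b^*]\in\mathfrak k$. Consequently
\begin{equation}\label{shear}
I+a\,b^*=e^{a\,b^*}\quad\mbox{is realizable if }a\in\mathcal D,\ b\in C^\infty_{0,\sigma}(D),\ \langle a,b\rangle=0 .
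\end{equation}

\smallskip
{\em Step 5. Nonlinear maps.} Let $a,b$ be as in \eqref{shear}. In a disc away from their supports choose non-zero radial fields $a_1,a_2\in\mathcal D$, with different centers $y^1,y^2$, such that $a_1=(y-y^1)^\perp$ on the support of $a_2$. Taking curls, one checks that $a_*=a_1\pm a_2$ satisfies
\[
B(a_*,a_*)=\pm a',\qquad a':=(y^2-y^1)^\perp\cdot\nabla a_2\in\mathcal D\setminus\{0\}.
\]
Put $q=\langle w,b\rangle$, and let $u$ be the free solution with datum $(I+\tau^{-1/2}a_*b^*)w$. Apply \eqref{approx} to
\[
v=S(t)w+\tau^{-1/2}q\,a_*\mp(t/\tau)\,q^2a' .
\]
Its residual is $O(\tau^{-1/2})$ in $H^1$, and so $\|u-v\|_{H^1}=O(\tau^{1/2})$ on $[0,\tau]$. In particular, $u$ stays bounded in $L^4$ both outside $D$ and on the support of $b$. Testing the equation with $b$, we get $\langle u(\tau),b\rangle=q+O(\tau)$. Therefore
\[
(I-\tau^{-1/2}a_*b^*)\,u(\tau)=w\mp q^2a'+O(\tau^{1/2})\quad\mbox{in }L^4 .
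\]
For fixed $\tau$, both linear maps may be replaced by controls, as in the argument for compositions. Thus $w\mapsto w\pm\langle w,b\rangle^2a'$ is realizable.

Denote by $\mathsf S(a,g)$ the map $w\mapsto w+g(w)a$. Suppose $\langle a',b'\rangle=1$ and $\langle a,b'\rangle=0$, and let the functions $g_1,g_2$ be invariant under translations along $a$ and $a'$. Applying in succession
\[
\mathsf S(a',g_1),\quad \mathsf S(a,\langle\cdot,b'\rangle g_2),\quad \mathsf S(a',-g_1),\quad \mathsf S(a,-\langle\cdot,b'\rangle g_2),
\]
we obtain $\mathsf S(a,g_1g_2)$. Take first $b'=a'/\|a'\|_2^2$, $g_1=\langle\cdot,b\rangle^2$ and $g_2=1$. This realizes $\mathsf S(a,\langle\cdot,b\rangle^2)$ for every pair as in \eqref{shear}. By polarization, $\mathsf S(a,\langle\cdot,b\rangle\langle\cdot,\widetilde b\rangle)$ is realizable when $a$ is orthogonal to $b$ and $\widetilde b$.

Next take $a',b'$ supported away from $a,b_1,\dots,b_n$, and $g_2=\langle\cdot,b_i\rangle$. By induction on the degree we obtain the proposition for all monomials $g$ of positive degree, while constants are covered by \eqref{kick}. Composition gives all polynomials, and the Weierstrass theorem completes the proof.
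\end{proof}

\subsection*{The force exerted by a small body}
Let $X(t)$ be a smooth $1$-periodic curve. In our frame, the flow past the rescaled body moving with velocity $e_1+X'(t)$ obeys
\begin{equation}\label{body}
\begin{array}{ll}
\partial_tu-Au+u\cdot\nabla u+\nabla p=0,\quad\Div u=0\quad&\mbox{outside }X(t)+L^{-1}\mathscr B,\\
u=e_1+X'(t)&\mbox{in }X(t)+L^{-1}\mathscr B .
\end{array}
\end{equation}

\begin{proposition}\label{stir}
Let $f$ be smooth, solenoidal and $1$-periodic, supported in a fixed compact subset of $D$, and zero when $\operatorname{dist}(t,\mathbb Z)\ge\frac18$. Let $\mathcal V$ be a family of solutions $\bar v$ of \eqref{forced}, bounded in $\X$, each defined on an interval $[t',\frac12]$ with $-1\le t'\le\frac18$. There is a constant $\Lambda$, depending only on $\sup_{\mathcal V}\sup_t\|\bar v\|_4$, for which the following holds.

Given $\epsilon\in(0,1)$, for all large $L$ there is a smooth $1$-periodic curve $X$, lying in a compact subset of $D$ independent of $L$, with
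\begin{equation}\label{X}
X(0)=0,\qquad |X^{(j)}|\le C_j(\log L)^j ,
\end{equation}
and with this property. If $u$ is a finite-energy solution of \eqref{body}, $\bar v\in\mathcal V$ and $\|u(t')-\bar v(t')\|_2\le\epsilon$, then, for some $t''\in[\frac38,\frac12]$,
\begin{equation}\label{close}
\sup_{[t',1/2]}\|u-\bar v\|_2+\|u-\bar v\|_{L^4(\R^2\times(t',1/2))}+\|(u-\bar v)(t'')\|_{H^1}\le\Lambda\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=\log L$, $\ell=\lambda^{-2}$ and $F(t)=4\pi X'(t)/\lambda$. Let
\[
\mathsf E(y)=\frac1{4\pi}\Big(-\log|y|\,I+\frac{y\otimes y}{|y|^2}\Big)
\]
be the Stokes fundamental tensor. Let $\chi\in C_0^\infty(B_2(0))$ equal one on $B_1(0)$, and multiply by $\chi$ the stream function and the pressure of $\mathsf EF$. The resulting pair solves the Stokes system with force $F\delta_0-\mathsf gF$, where $\mathsf g$ is a smooth matrix supported in $1\le|y|\le2$. Integration over the plane shows that $\int\mathsf g=I$. We set
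\[
g(y,t)=\ell^{-2}\mathsf g\Big(\frac{y-X(t)}\ell\Big)F(t),\qquad z(t)=\int_{t'}^tS(t-s)P(g-f)(s)\,ds .
\]

{\em Step 1. The path.} We claim that $X$ can be chosen so that $F$ is bounded independently of $L$, \eqref{X} holds, and
\begin{equation}\label{z}
\|z(t)\|_2+\|z(t)\|_4\le\epsilon .
\end{equation}
Write $f=\nabla^\perp\psi$ with $\psi$ compactly supported in $D$. The vector measure $C_y=\nabla^\perp1_{B_r(y)}$ is a unit tangent times arc length on $\partial B_r(y)$. The force
\[
f_r=\frac1{\pi r^2}\int\psi(y,t)\,C_y\,dy
\]
tends to $f$ in $C^\infty$ as $r\to0$. Fix $r$ so small that the circles involved lie in a compact subset of $D$ and that $f_r-f$ contributes at most $\epsilon/2$ to \eqref{z}. Fix also $M>\frac2r\sup_t\|\psi(t)\|_1$.

Cut the period into short intervals, with $0$ and $\pm\frac18$ among their endpoints. On each of them replace the integral by a Riemann sum, and let the terms of the sum act one after the other, for times proportional to their weights. This gives $1$-periodic forces $f^N$, piecewise constant in time, and equal at each time to $0$ or to some $\pm M(2\pi r)^{-1}C_y$. As the partitions are refined,
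\begin{equation}\label{weak}
\int_{s_1}^{s_2}\langle f^N-f_r,\varphi\rangle\,ds\to0,
\end{equation}
uniformly for $s_1,s_2\in[-1,1]$ and for $\varphi(y,s)$ in bounded subsets of $C^1$.

Where $f^N=0$, put $X=0$. On any other interval of constancy, let $X$ go from the origin to the circle in a time $O(1/\lambda)$, run along it in the appropriate sense with speed $M\lambda/4\pi$, and return in a time $O(1/\lambda)$. This can be done smoothly, with $|F|\le M$ and \eqref{X}. The mean of $F\delta_X$ over one turn is $f^N$. Hence, for fixed $N$, we have $g-f^N\to0$ in the sense of \eqref{weak} as $L\to\infty$.

Both $g$ and $f_r$ have $L^1$ norm at most $CM$. By \eqref{kernel}, the times $s\in[t-\theta,t]$ therefore contribute at most $CM\theta^{1/4}$ to the $L^2\cap L^4$ norm of $\int S(t-s)P(g-f_r)\,ds$. For $s\le t-\theta$ the kernel is a $C^1$ function of the source point and of $s$, with values in $L^2\cap L^4$, and so \eqref{weak} applies. Choosing $\theta$, then $N$, and then $L$, we obtain \eqref{z}.

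In the next step constants may depend on $M$, $N$ and $\mathcal V$, and $o(1)$ refers to $L\to\infty$.

\smallskip
{\em Step 2. The correctors.} We use a classical fact about the exterior Stokes problem (\cite{CF}, \cite[Chapter V]{Gb}). There is a matrix $V$, vanishing on $\mathscr B$, whose columns solve the homogeneous Stokes system in $\Omega$ and which satisfies
\[
V(y)=\mathsf E(y)+\mathsf M+O(|y|^{-1})\qquad(|y|\to\infty)
\]
for a constant matrix $\mathsf M$. The expansion may be differentiated, and the pressure differs from that of $\mathsf E$ by $O(|y|^{-2})$. With $\hat y=y-X(t)$, consider
\[
\Theta_0=\Big(V(L\hat y)-\mathsf M+\frac{\log(L\ell)}{4\pi}I\Big)F=\mathsf E(\hat y/\ell)F+O\Big(\frac1{L|\hat y|}\Big).
\]
Normalize its stream function so that on $\ell\le|\hat y|\le2\ell$ it differs from that of $\mathsf E(\hat y/\ell)F$ by $O(1/L)$. Multiply this stream function and the pressure by $\chi(\hat y/\ell)$, and call the resulting pair $(\Theta,p_\Theta)$. In the liquid,
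\begin{equation}\label{Theta}
-\Delta\Theta+\nabla p_\Theta=-g+o(1)\quad\mbox{in }L^2 .
\end{equation}
On the body $\Theta=X'-c$, where $c=(\mathsf M-\frac{\log\ell}{4\pi}I)F=O(\log\lambda)$. Since $|\Theta|\le C(1+|\log(|\hat y|/\ell)|)$, we have
\[
\|\Theta\|_2\le C\ell,\qquad\|\Theta\|_4\le C\ell^{1/2},\qquad \|\partial_t\Theta\|_{H^{-1}}\le C\ell(|X'|+|F'|)\le C\lambda^{-1}.
\]

It remains to correct on the body the solenoidal field $d=e_1+c-\bar v-z$. From $\|S(t)Pg\|_\infty\le C\min(t^{-1},\ell^{-2})$ we infer $\|d\|_\infty\le C\log\lambda$, while $\nabla d$ and $\partial_td$ are bounded by a power of $\lambda$. Let $\mathscr B\subset B_{R_0}(0)$. Take a cut-off $\chi_L(\hat y)$ which equals one for $|\hat y|\le R_0/L$, vanishes for $|\hat y|\ge L^{-1/2}$, and satisfies $|\nabla^j\chi_L|\le C\lambda^{-1}|\hat y|^{-j}$ for $j=1,2$. Put $\Xi=\nabla^\perp(\chi_L\psi_d)$, where $\psi_d$ is the stream function of $d$ that vanishes at $\hat y=0$. Then $\Xi=d$ on the body, and
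\[
\|\nabla\Xi\|_2\le C\lambda^{-1/2}\log\lambda+L^{-1/2}\lambda^C,\qquad \|\Xi\|_2+\|\partial_t\Xi\|_{H^{-1}}\le L^{-1/2}\lambda^C .
\]

\smallskip
{\em Step 3. The energy estimate.} The field $U=\bar v+z+\Theta+\Xi$ equals $e_1+X'$ on the body, and $\|U-\bar v\|_4\le\epsilon+o(1)$. When $U$ is inserted in \eqref{body}, the forces $f$, $g-f$ and $-g$ cancel, by \eqref{Theta}. Up to a gradient, what remains in the liquid is $\Div(U\otimes U-\bar v\otimes\bar v)$ plus a term that is $o(1)$ in $H^{-1}$.

The difference $w=u-U$ is solenoidal and vanishes on the body. Its energy identity and Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$ give, with an absolute constant $C$,
\[
\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C(1+\|U\|_4^4)\|w\|_2^2+C(1+\|\bar v\|_4)^2\epsilon^2+o(1).
\]
Moreover $\|w(t')\|_2\le\epsilon+o(1)$. Hence $w=O(\epsilon)$ in $L^\infty(L^2)\cap L^2(H^1)$, with a constant depending only on $\sup\|\bar v\|_4$. This bounds the first two terms of \eqref{close}. On $[\frac38,\frac12]$ we have $\Theta=0$ and $z(t)=S(t-\frac18)z(\frac18)=O(\epsilon)$ in $H^1$. It remains to take for $t''$ a time at which $\|w\|_{H^1}$ does not exceed its mean over that interval.
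\end{proof}

\subsection*{The wake}
Our last proposition states that small localized disturbances, repeated any number of times, do not build up.

\begin{proposition}\label{wake}
There are $\delta_0,C_0>0$, depending only on $D$, with the following property. Let $t_{-1}<t_0<\dots<t_n$ satisfy $|t_k-k|\le2$ and $t_k-t_{k-1}\ge\frac14$, and put $I_k=(t_{k-1},t_k)$. Let $u$ be a solenoidal field of finite energy that solves the first line of \eqref{body} outside $D$. Let $v$ be a free solution on each $I_k$, with jump $j_k$ at $t_k$ for $0\le k<n$, and let $u=v=0$ at $t_{-1}$. If $\theta\le\delta\le\delta_0$ and, for all $t$ and $k$,
\[
\|v(t)\|_4\le\delta,\qquad\|j_k\|_4\le\theta,\qquad\|u-v\|_{L^4((\R^2\setminus D)\times I_k)}\le\theta,
\]
then $\|v(t_n-)\|_4\le C_0(\theta+\delta^2)$.
\end{proposition}

\begin{proof}
Set $\rho(y)=(1+|y_2|+|y_1|^{1/2})^{-1}$ and $d_j(y)=1+\sqrt j+|y+je_1|$. Since $|y_1|^{1/2}\le\sqrt j+|y_1+j|^{1/2}$, we have $d_j(y)\ge c\,(\rho(y)^{-1}+|y_1+j|)$. Therefore
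\begin{equation}\label{w1}
\sum_{j\ge0}d_j^{-2}\le C\rho,\qquad\sum_{j\ge0}d_j^{-3}\le C\rho^2 .
\end{equation}
The function $|y_2|+|y_1|^{1/2}$ defines a metric whose balls of radius $R$ have area $cR^3$. This yields
\begin{equation}\label{w2}
\rho\in L^4,\qquad\rho^2*\rho^2\le C\rho,\qquad d_0^{-3}*\rho\le C\rho .
\end{equation}
For the first convolution, treat separately the balls of radius $1/(2\rho(y))$ about $0$ and $y$, and their complement. For the second, use $\rho\le2\rho(y)$ in the ball about $y$, and $\rho\le1$ outside it.

Let $D_j$ be the dilate of $D$ by the factor $j$. Take the stream function of $u-v$ with zero mean on $D_2\setminus D$, and multiply it by a function that vanishes on $D$ and equals one outside $D_2$. This changes $u$ only in $D_2$. We may thus assume that $r=u-v$ satisfies $\|r\|_{L^4(\R^2\times I_k)}\le C\theta$, the equation for $u$ being now valid outside $D_2$.

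Let $\chi\in C_0^\infty(D_3)$ equal one near $\overline{D_2}$. For $\varphi=\nabla^\perp\phi$ with $\phi(0)=0$, put $Q\varphi=\nabla^\perp(\chi\phi)$. Given $t$ and a test field $\psi$, let $\varphi(s)=S(t-s)^*P\psi$. We test the equation for $u$ with $\varphi-Q\varphi$ and that for $v$ with $Q\varphi$, and add. The result is $u=N+Z$, where
\[
N(t)=-\int_{t_{-1}}^tS(t-s)P\Div(u\otimes u)\,ds
\]
and
\begin{align*}
\langle Z(t),\psi\rangle={}&\langle r(t),QP\psi\rangle+\sum_{t_k<t}\langle j_k,Q\varphi(t_k)\rangle\\
&+\int_{t_{-1}}^t\big\{\langle r,(QA^*-A^*Q)\varphi\rangle-\langle u\otimes u-v\otimes v,\nabla Q\varphi\rangle\big\}\,ds .
\end{align*}
By the assumptions,
\[
|\langle Z(t),\psi\rangle|\le C\|r(t)\|_4\|P\psi\|_{C(D_3)}+C\theta\sum_k\ \sup_{s\in I_k,\,s\le t}\|\varphi(s)\|_{C^2(D_3)} .
\]
We apply this to fields $\psi$ concentrating at a point $y\notin D_4$, and also to $S(\tau)^*\psi$ with $\psi$ concentrating at an arbitrary point. In both cases the singularity of the kernel stays away from $D_3$, and \eqref{kernel}, \eqref{w1} give
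\begin{equation}\label{Z}
\begin{array}{ll}\smallskip
|Z(y,t)|\le C(\theta+\|r(t)\|_4)\,\rho(y)&\quad(y\notin D_4),\\
|S(\tau)Z(t)|\le C(\theta+\|r(t)\|_4)\,\rho&\quad(\tfrac18\le\tau\le5).
\end{array}
\end{equation}

Put $m_k(y)=\|u\|_{L^4(B_1(y)\times I_k)}$. Then
\begin{equation}\label{N}
\|N\|_{L^4(B_1(y)\times I_k)}+\sup_{t\in I_k,\ \frac18\le\tau\le5}|S(\tau)N(t)(y)|\le C\sum_{l\le k}(d_{k-l}^{-3}*m_l^2)(y).
\end{equation}
Indeed, for sources within a bounded distance in space and time, the energy estimate for the heat equation and Ladyzhenskaya's inequality bound the space-time $L^4$ norm of $N$ by the space-time $L^2$ norm of $u\otimes u$. Everything else is estimated directly by \eqref{kernel}.

Suppose that $m_l\le M\rho$ for $l<k$. We know that $m_k\le C\delta$, and $\rho$ is bounded below on $D_5$. Hence \eqref{w1}--\eqref{N} imply, in the whole plane,
\[
m_k\le C_1(\delta+M^2)\rho+C\delta\,d_0^{-3}*m_k .
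\]
Since $m_k$ is bounded and $d_0^{-3}\in L^1$, for small $\delta_0$ we may iterate this inequality. By \eqref{w2} we obtain $m_k\le2C_1(\delta+M^2)\rho$. Taking $M=4C_1\delta$ and $\delta_0$ small, we conclude by induction that $m_k\le M\rho$ for all $k\le n$.

Finally, choose $t\in I_n$ with $\tau=t_n-t\ge\frac18$ and $\|r(t)\|_4\le C\theta$. By \eqref{Z} and \eqref{N}, $|S(\tau)u(t)|\le C(\theta+\delta^2)\rho$. By \eqref{kernel},
\[
\|v(t_n-)-S(\tau)u(t)\|_4\le\|r(t)\|_4+C\delta^2 .
\]
As $\rho\in L^4$, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
The state $q\in E$ will be stored in a weak wave packet. Once per period the packet is read, the field $G(q)$ is displayed for an instant and removed, and a new packet carrying $G(q)$ is written. We begin with the packets. Let $\mathsf e_1,\dots,\mathsf e_n$ be an orthonormal basis of $E$, and let $\varepsilon_1>0$ be a small number, to be fixed at the end.

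\begin{lemma}\label{reg}
There are a disc $D$, linear maps $\iota,J:E\to\mathcal D$, and fields $b_i\in\Delta^2C^\infty_{0,\sigma}(D)$ such that the map $\beta w=\sum_i\langle w,b_i\rangle\mathsf e_i$ satisfies
\[
\beta\iota=\beta J=0,\qquad\|Jq-q\|_2\le\varepsilon_1\|q\|_2,\qquad
\|\beta S(1)\iota-I\|+\sum_{j\ge2}\|\beta S(j)\iota\|\le\varepsilon_1 .
\]
\end{lemma}

\begin{proof}
Let $K$ be large. Take non-zero, real, even Schwartz functions $\psi_i$ with disjoint compact spectra in $\{|k|\ge K,\ |\sin k_1|\ge\frac12\}$, and put $\iota\mathsf e_i=\nabla^\perp\psi_i$. The symbol of $S(1)$ is $e^{-|k|^2+ik_1}$. Hence, if $\phi_i$ is the odd part of $S(1)\psi_i$, we have $\|\nabla\phi_i\|_2\ge\frac12\|S(1)\iota\mathsf e_i\|_2$. Put $b_i=\nabla^\perp\phi_i/\|\nabla\phi_i\|_2^2$. Then $\beta\iota=0$ by parity, $\beta S(1)\iota=I$, and $\|\beta S(j)\iota\|\le2e^{-(j-1)K^2}$.

Each of $\psi_i,\phi_i$ is $\Delta^2$ of a Schwartz function. We multiply the latter by an even cut-off of large radius. This preserves parity and gives compact supports. It changes the last sum in the lemma arbitrarily little, because $\|\Delta^2S(j)\|\le Cj^{-2}$ on $L^2$.

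To construct $J$, approximate the $\mathsf e_i$ in $L^2$ by fields with compactly supported stream functions of zero mean. This is possible since the Dirichlet norm of $R^{-2}\psi(\cdot/R)$ tends to zero as $R\to\infty$. Do this before choosing $K$, and then subtract from these fields their orthogonal projections onto the span of the $b_i$. The projections are small when $K$ and the cut-off radius are large. Finally, take $D$ so large as to contain all the supports.
\end{proof}

Since $b_i\in\Delta^2C^\infty_{0,\sigma}$, we have
\begin{equation}\label{sens}
\|\beta S(t)w\|_2\le\frac{C\|w\|_4}{(1+t)^2},\qquad\|\beta S(t)B(w,w)\|_2\le\frac{C\|w\|_4^2}{(1+t)^2}.
\end{equation}
Choose $\widetilde\gamma\in C_0^\infty((0,1);E)$ with $\|\widetilde\gamma(\frac{1+s}3)-\gamma(s)\|_2\le\varepsilon_1$ for $s\in[0,1]$. Let $R$ be a bound for $G$ and $\widetilde\gamma$, which we can take independent of $\varepsilon_1\le1$, and let $\|\iota\|$ be the norm of $\iota:E\to L^4$. For a small amplitude $\alpha>0$ we set
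\[
\theta=8R\|\iota\|\alpha,\qquad\delta=4(C_0+1)\theta ,
\]
with $C_0$ as in Proposition \ref{wake}. In what follows the constants $C$ may depend on the objects of Lemma \ref{reg}, but not on $\alpha$.

\begin{lemma}\label{period}
For small $\alpha$ there are a force $f$ as in Proposition \ref{stir} and an increasing affine function $\tau_s:[0,1]\to(0,\frac18)$ with the following property. Let $\bar v$ and $v$ be the solution of \eqref{forced} and the free solution with the same datum $w$ at time $t'$, in either of these cases:
\begin{enumerate}
\item[(a)] $t'\in[-\frac58,-\frac12]$ and $\|w\|_4\le\delta/2$; we then put $q=G(\beta v(0)/\alpha)$;
\item[(b)] $t'=\tau_s$ and $w=0$; we then put $q=\widetilde\gamma(\frac{1+s}3)$.
\end{enumerate}
Then $\bar v$ is bounded in $L^4$ uniformly with respect to $w$ and $t'$, and
\begin{align}
&\|\bar v(t)-v(t)-\alpha S(t)\iota q\|_4\le C\alpha^2\qquad(\tfrac18\le t\le\tfrac12),\label{p1}\\
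&\|\bar v-v\|_{L^4((\R^2\setminus D)\times(t',1/2))}\le\theta/2 .\label{p2}
\end{align}
In case {\rm(a)} we have, moreover,
\begin{equation}\label{p3}
\|\bar v(0)-v(0)-Jq\|_4\le\alpha^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{feedback} and Lemma \ref{reg}, the maps
\[
\mathcal F_1w=w+J\,G(\beta w/\alpha),\qquad\mathcal F_2w=w+(\alpha\iota-J)\,G(\beta w/\alpha)
\]
are realizable; each is a composition of $n$ maps that leave $\beta w$ unchanged. Furthermore $\mathcal F_2\mathcal F_1w=w+\alpha\iota G(\beta w/\alpha)$. In case (a) we have $\|v\|_4\le\delta$, and the fields $v(t)$, $|t|\le\frac18$, form a bounded set $\mathcal B\subset\X$, by smoothing.

Choose a control for $\mathcal F_2$ on $\mathcal F_1(\mathcal B)$ and let it act on $(0,\tau_2)$. Then choose a control for $\mathcal F_1$ on $\mathcal B$ and let it act on $(-\tau_1,0)$. Note that $v(-\tau_1)-v(0)=O(\tau_1)$ and that $\mathcal F_1$ is uniformly continuous in $L^4$. By taking the accuracies high enough, in this order, we obtain \eqref{p3}. We also make
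\[
\|\bar v(\tau_2)-v(0)-\alpha\iota q\|_4\quad\mbox{and}\quad\|\bar v-v\|_{L^4((\R^2\setminus D)\times(-\tau_1,\tau_2))},
\]
as well as $\tau_1$ and $\tau_2$, as small as we wish.

On $(\tau_2,\tau_2+\tau_3)$, with $\tau_3$ small, let
\[
f=-\alpha\,\partial_t\big[\iota\widetilde\gamma\big((t-\tau_2)/\tau_3\big)\big],\qquad\tau_s=\tau_2+\tfrac{1+s}3\tau_3 .
\]
Put $f=0$ in the rest of the period. By \eqref{kick} and the Lipschitz dependence on the data, this last force has an arbitrarily small net effect in case (a), while in case (b) it leaves behind $\alpha\iota q$, up to an arbitrarily small error. In both cases we can therefore arrange that
\[
\|\bar v-v-\alpha S(t)\iota q\|_4\le\alpha^2\quad\mbox{at }t=\tau_2+\tau_3 ,
\]
and that $\|\bar v-v\|_4\le2R\|\iota\|\alpha+\alpha^2$ while this force acts. Afterwards both solutions are free and of size $O(\alpha)$ in $L^4$. Thus \eqref{kernel} gives \eqref{p1}, and \eqref{p2} follows.
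\end{proof}

Let $\Lambda\ge1$ be the constant that Proposition \ref{stir} associates with the $L^4$ bound of Lemma \ref{period}. Choose
\[
\kappa=\Lambda^{-2},\qquad\epsilon=\alpha^2/\Lambda .
\]
We take for $\mathcal V$ the solutions $\bar v$ of case (b), together with those of case (a) whose datum has the form
\begin{equation}\label{data}
w=\bar v_*(t'+1)+e^{\kappa\Delta}r,\qquad\|r\|_{H^1}\le\alpha^2 ,
\end{equation}
where $\bar v_*$ is any of the solutions in Lemma \ref{period}. These data are bounded in $\X$, since $\bar v_*$ is free and small on $[\frac18,\frac12]$ and $t'+1\ge\frac38$. Hence $\mathcal V$ is bounded in $\X$. For large $L$, Proposition \ref{stir} provides a curve $X$, and we define
\[
\xi(t)=L^{-1}\big(e_1+X'(t/L^2)\big),\qquad\sigma_s=L^2\tau_s-1 .
\]
Then \eqref{slow} follows from \eqref{X}.

Let $u$ solve \eqref{NS} with $\sigma=\sigma_s$. From now on we write $u(y,t)$ for $u_L(y-X(t),t)$. This field solves \eqref{body} for $t\ge\tau_s$, and it coincides with $u_L$ at integer times, because $X(0)=0$. Put $t_{-1}=\sigma_s/L^2$.

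The transient is harmless. In the original variables, subtract a compactly supported solenoidal extension of $\eta(t)$ and use the energy inequality on $[\sigma_s,\sigma_s+1]$. The norms of the solution in $L^\infty(L^2)$ and $L^4(L^4)$, which are scale-invariant, are then seen to be at most $C(1+H)\|\xi\|_{C^1}$. They are thus less than $\epsilon$ for large $L$, uniformly in $h$ and $s$. During the transient the rescaled body remains in $D$.

We now construct by induction times $t_k\in[k+\frac38,k+\frac12]$, $k\ge0$, and a piecewise free solution $v$, such that
\begin{equation}\label{ind}
\|v(t_k+)\|_4\le\delta/2,\qquad\|u(t_k)-v(t_k+)\|_2\le\epsilon ,
\end{equation}
and such that $v(t_k+)$ has the form \eqref{data}.

For $k=0$, let $v=0$ until $t_0$, and let $\bar v$ be the solution of case (b). For $k\ge1$, let $v$ and $\bar v$ be the free and the forced solutions issuing from $v(t_{k-1}+)$; after a shift of time by $k$, this is case (a). Denote by $q_k$ the corresponding value of $q$, so that
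\[
q_0=\widetilde\gamma(\tfrac{1+s}3),\qquad q_k=G(\beta v(k)/\alpha)\quad(k\ge1).
\]
In either case Proposition \ref{stir} applies. Let $t_k$ be the time it provides, and put $r_k=(u-\bar v)(t_k)$. Then $\|r_k\|_{H^1}\le\Lambda\epsilon=\alpha^2$. We restart the free solution from
\[
v(t_k+)=\bar v(t_k)+e^{\kappa\Delta}r_k ,
\]
which has the form \eqref{data}. The second inequality in \eqref{ind} holds, because
\[
\|r_k-e^{\kappa\Delta}r_k\|_2\le\sqrt\kappa\,\|\nabla r_k\|_2\le\epsilon .
\]
By \eqref{p1}, the jump of $v$ at $t_k$ satisfies
\begin{equation}\label{jump}
\|j_k-\alpha S(t_k-k)\iota q_k\|_4\le C\alpha^2 ,
\end{equation}
and so $\|j_k\|_4\le\theta$ for small $\alpha$. By \eqref{p2}, \eqref{close} and the estimate for the transient, the norm of $u-v$ in $L^4((\R^2\setminus D)\times I_k)$ is at most $\theta$. Also $\|v\|_4\le\delta$ up to $t_k$, by the induction hypothesis. Proposition \ref{wake} now gives, for small $\alpha$,
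\[
\|v(t_k+)\|_4\le C_0(\theta+\delta^2)+\theta=\delta/4+C_0\delta^2\le\delta/2 .
\]
This completes the induction.

It remains to identify the dynamics of the $q_k$. By Duhamel's formula, for $k\ge0$,
\[
v(k+1)=\sum_{l=0}^kS(k+1-t_l)j_l-\int_{t_0}^{k+1}S(k+1-t)B(v,v)(t)\,dt .
\]
Applying $\beta$ and using \eqref{sens} and \eqref{jump}, we obtain
\[
\Big\|\beta v(k+1)-\alpha\sum_{l=0}^k\beta S(k+1-l)\iota q_l\Big\|_2\le C\alpha^2,
\]
with $C$ independent of $k$. Hence, by Lemma \ref{reg},
\begin{equation}\label{q}
q_{k+1}=G(q_k'),\qquad\|q_k'-q_k\|_2\le R\varepsilon_1+C\alpha .
\end{equation}
On the other hand, \eqref{p3}, \eqref{close} and $\|v\|_4\le\delta$ give
\begin{equation}\label{uq}
\|u_L(k)-q_k\|_*\le R\varepsilon_1+C\alpha\qquad(k\ge1).
\end{equation}
Recall that $\|q_0-\gamma(s)\|_2\le\varepsilon_1$, that $G$ is uniformly continuous, and that $\Pi$ is bounded on $L^2+L^4$. Therefore \eqref{q} and \eqref{uq} imply \eqref{dyn}, provided we fix first $\varepsilon_1$, then $\alpha$, and finally take $L$ large. This proves Theorem \ref{main}.\qed

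\begin{proof}[Proof of Corollary \ref{cor1}]
Take $E=\R\mathsf v$ with $\mathsf v\ne0$, $\gamma\equiv\mathsf v$, and
\[
G(c\,\mathsf v)=-\max\{-1,\min\{1,2c\}\}\,\mathsf v .
\]
For small $\varepsilon$, \eqref{dyn} gives by induction $\|u_L(k)-(-1)^k\mathsf v\|_*\le\varepsilon$. Hence $|\langle u_L(k+1)-u_L(k),\mathsf v\rangle|\ge\|\mathsf v\|_2^2$ for all $k\geq1$. It suffices to take $L$ large in \eqref{slow} and to move the origin of time to $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We may assume that the $\mathsf v_i$ are distinct and that $N\ge2$. Let $E$ be their span, and take a unit vector $\mathsf e\in E$ for which the numbers $c_i=\langle\mathsf v_i,\mathsf e\rangle$ are distinct. Let $R=\max|c_i|+2$. Choose a Lipschitz curve $\omega:[-R,R]\to E$ with $\langle\omega(c),\mathsf e\rangle=c$ and $\omega(c_i)=\mathsf v_i$. Take $d<1$ so small that the intervals $J_i=[c_i-d,c_i+d]$ are disjoint, and a Lipschitz function $g:\R\to[-R,R]$ with $g(c_i\pm d)=\pm R$. We apply Theorem \ref{main}, with accuracy $d'$, to
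\[
G(q)=\omega\big(g(\langle q,\mathsf e\rangle)\big),\qquad\gamma(s)=\omega(c_1-d+2ds).
\]
The functions $z_0(s)=c_1-d+2ds$ and $z_k(s)=\langle u_L(k),\mathsf e\rangle$, $k\ge1$, are continuous in $s$, and $|z_{k+1}-g(z_k)|\le Cd'\le1$ for small $d'$. Therefore, if $z_k$ maps a compact interval onto some $J_i$, the image of that interval under $z_{k+1}$ contains all of $J_1,\dots,J_N$. Starting from $z_0([0,1])=J_1$, we find nested compact intervals, the $k$-th of which is mapped by $z_k$ onto $J_{i_k}$.

Let $s$ belong to all of them. By \eqref{dyn}, $u_L(k)$ is within $d'$ of a point $\omega(c)$, and necessarily $|c-c_{i_k}|\le d+Cd'$. Hence $\|u_L(k)-\mathsf v_{i_k}\|_*\le C(d+d')$ for all $k\ge1$, with $C$ independent of $d$ and $d'$. This is at most $\varepsilon$ when $d$ and $d'$ are small.
\end{proof}

\end{document}
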